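\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\U}{\varUpsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathscr H}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}
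\newcommand{\diver}{\operatorname{div}}
\newcommand{\Leb}{\mathrm{Leb}}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the large deviation principle and the entropy production bound for a particle in a viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a particle carried by a 2D Navier--Stokes flow with a bounded smooth random force. Jak\v si\'c, Nersesyan, Pillet, and Shirikyan showed that its trajectory is exponentially mixing and obeys the level-$3$ large deviation principle. They also showed that, for a large force, its entropy production is well defined and grows at most linearly. We give a short self-contained proof of these results. An integration by parts yields a Doeblin--Fortet inequality, which implies a Harnack inequality for exponential functionals of the path. The large deviation principle then follows directly, with the Donsker--Varadhan entropy as the rate function. Couplings, Feynman--Kac eigenvectors, Kifer's criterion, and the Agrachev--Sarychev theorem are not needed.
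\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The theory of entropic fluctuations measures the irreversibility of a stationary process by comparing the law of a trajectory with the law of the same trajectory run backwards; see~\cite{CJPS26} for an account. Two things are needed to set up this comparison:
\begin{itemize}
\item[\bf(a)] a large deviation principle (LDP) for the empirical measures of whole trajectories, known as the level-$3$ LDP;
\item[\bf(b)] the existence of the entropy production, that is, of the logarithm of the ratio of the two laws, and a bound on its growth.
\end{itemize}
For the velocity field of a fluid stirred by a smooth random force, the two laws are expected to be mutually singular. Jak\v si\'c, Nersesyan, Pillet, and Shirikyan~\cite{JNPS21} found that both (a) and~(b) are available if one observes a particle carried by the fluid. Our purpose is to give a much shorter proof of their theorem.

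Let $u(t,x)$ solve the randomly forced Navier--Stokes system on $\T^2=\R^2/2\pi\Z^2$, and let $\varphi_t:\T^2\to\T^2$ be the flow of the equation
\begin{equation}\label{ode}
\dot y=u(t,y).
\end{equation}
The hypothesis on the force and the stationary law~$\mu$ of the velocity are described in Section~\ref{ss-form}.

\begin{mtheorem}
Let the force satisfy Hypothesis~{\rm(N)}. Let $u(0)$ have law~$\mu$, let $z_0$ be uniformly distributed on~$\T^2$, and let $u(0)$, $z_0$, and the force be independent. Then the solution $z_t=\varphi_t(z_0)$ of~\eqref{ode} has the following properties.

\smallskip
{\sc Stationarity.} The processes $\{z_t\}_{t\ge0}$ and $\{z_{t+1}\}_{t\ge0}$ have the same law, and every~$z_t$ is uniformly distributed.

\smallskip
{\sc Convergence.} For $p\in\T^2$ and an integer $s\ge1$, the total variation distance between the laws of $(\varphi_n(p),\dots,\varphi_{n+s}(p))$ and $(z_0,\dots,z_s)$ decays exponentially in the integer~$n$.

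\smallskip
{\sc Large deviations.} For $p\in\T^2$, the random measures $t^{-1}\sum_{k=0}^{t-1}\delta_{(\varphi_n(p),\,n\ge k)}$ on $(\T^2)^{\Z_+}$ satisfy the LDP with a good rate function independent of~$p$.

\smallskip
{\sc Entropy production.} The vector $(z_1,\dots,z_t)$ has a density $\rho_t\in C^\infty(\T^{2t})$. If the amplitude of the force is large enough, then $\rho_t>0$, and
\begin{equation}\label{ep}
\sigma_t(y_1,\dots,y_t)=\log\frac{\rho_t(y_1,\dots,y_t)}{\rho_t(y_t,\dots,y_1)}
\end{equation}
satisfies $|\sigma_t|\le Ct$ on~$\T^{2t}$, with~$C$ independent of~$t$.
\end{mtheorem}

The precise form of this result in~\cite{JNPS21} consists of Theorems~1.2, 1.3, and~1.5 there (we use the numbering of the arXiv version). They include a uniform LDP for the pair (velocity, particle), a formula for its rate function, and convergence of the densities in every~$C^k$. We prove all three under the same hypotheses; see Theorems~\ref{t-ldp}--\ref{t-entropy}.

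The proof of the LDP in~\cite{JNPS21} follows the route opened in~\cite{JNPS15}. A coupling gives equicontinuity of Feynman--Kac semigroups on words of each finite length. A Perron--Frobenius theorem then gives uniqueness of equilibrium states, and Kifer's criterion~\cite{Kif90} gives an LDP for words. Finally, one takes a projective limit and identifies the rate function by a martingale argument. The later works on smooth noises that we know of also rely on Feynman--Kac semigroups; see~\cite{PX22,NPX22,Zha25,CX25}. Among them, \cite{NPX22} replaces the coupling by a gradient estimate, and \cite{CX25} obtains the level-$2$ LDP from a weaker coupling condition.

We shorten the argument in two places. First, we prove a Harnack inequality for exponential moments of \emph{nonlinear} functionals of the path (Proposition~\ref{p-harnack}). With it, the level-$3$ lower bound follows from Jensen's inequality and the Markov property, for ergodic and non-ergodic measures alike, and the rate function appears in its final form. Second, we bound~$\rho_t$ from below using only trajectories whose velocity is small at integer times. This removes the need for global controllability of the Navier--Stokes system.

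Several ingredients are borrowed. The inequality at the basis of the proof goes back to Doeblin and Fortet~\cite{DF37}. Its derivation by a regularised least-squares control and an integration by parts, and its use for mixing, are due to Hairer and Mattingly~\cite{HM06,HM08}. For bounded noises, the same control was used in~\cite{KNS20,JNPS21}. The idea of offsetting the growth of an exponential weight by a small contraction factor comes from~\cite{JNPS15}. The upper large deviation bound is the classical one of Donsker and Varadhan~\cite{DV83}. The lower bound combines the entropy method~\cite{DE97} with a splitting into blocks, as in the theory of decoupled measures~\cite{Pfi02}. Smoothness of densities is obtained by Malliavin's method~\cite{Mal78}. The steering of the particle by shear flows is taken from~\cite{BBP22,JNPS21}, and the use of Brouwer's theorem to hit a target exactly is taken from~\cite{JNPS21}.

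Section~\ref{s-main} contains the exact statements and an outline of the proofs. Section~\ref{s-abstract} treats Markov chains on a compact metric space, and Section~\ref{s-NS} treats the fluid. The standard facts that we use about the deterministic equations and relative entropy are stated in the Appendix.

\subsubsection*{Notation}
We write $J=[0,1]$ and $\Z^2_*=\Z^2\setminus\{0\}$. The space~$H$ consists of the square-integrable divergence-free vector fields on~$\T^2$ with zero mean, and $\|\cdot\|$ is its norm. For an integer $s\ge1$, we set
\[
V^s=H\cap H^s(\T^2,\R^2),\qquad \sH^s=V^s\times\T^2,\qquad \sE^s=L^2(J,V^s).
\]
The norm in~$V^s$ is $\|u\|_s=\|(-\Delta)^{s/2}u\|$, and $d_s$ is the product Riemannian distance on~$\sH^s$. The area of a plane or toral set~$\Gamma$ is~$|\Gamma|$, and $\Leb$ is the normalised area on~$\T^2$.

For a compact metric space~$X$, we denote by~$\cP(X)$ the compact space of probability measures with the weak topology. We write $\langle f,\mu\rangle=\int f\,\dd\mu$ and $\osc f=\max f-\min f$. The Lipschitz constant of~$f$ is $\Lip f$, and $\Ent(\cdot\,|\,\cdot)$ is the relative entropy.

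\section{Main results}\label{s-main}

\subsection{Formulations}\label{ss-form}

\subsubsection*{The model}
The velocity has zero mean and solves
\begin{equation}\label{NS}
\p_tu+\langle u,\nabla\rangle u-\nu\Delta u+\nabla\pi=\eta(t,x),\qquad \diver u=0,\qquad x\in\T^2,
\end{equation}
where $\nu>0$, and $\eta(t)=\eta_k(t-k+1)$ for $k-1\le t<k$, with i.i.d.\ $\eta_k$.

Let $\{e_j\}_{j\in\Z^2_*}$ be the trigonometric orthonormal basis of~$H$. Thus $e_j$ is a multiple of $(-j_2,j_1)\cos\langle j,x\rangle$ if $j$ is lexicographically positive, and of $(-j_2,j_1)\sin\langle j,x\rangle$ otherwise. Let $\{\psi_l\}_{l\ge1}$ be an orthonormal basis of $L^2(J)$ such that, for some $\theta>0$,
\begin{equation}\label{poincare}
|(g,\psi_l)_{L^2(J)}|\le C_r\,l^{-\theta r}\|g\|_{H^r(J)}\qquad\text{for $g\in C_0^\infty(0,1)$ and $l,r\ge1$}.
\end{equation}
This follows from the Poincar\'e property assumed in~\cite{JNPS21}. The hypothesis on the noise is the same as there.

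\begin{itemize}
\item[\bf(N)] {\sl We have $\eta_k(t,x)=\sum_{j,l}b_jc_l\xi^k_{lj}\psi_l(t)e_j(x)$, where the~$\xi_{lj}^k$ are independent. The law of~$\xi_{lj}^k$ has a $C^\infty$ density~$\varrho_{lj}$ that is supported in $[-1,1]$ and positive on $(-\delta,\delta)$, with $\delta>0$ independent of $l,j$. The numbers~$b_j$ are non-zero and decay faster than any power of~$|j|$. Finally, $\sum_lc_l^2<\infty$ and $|c_l|\ge c\,l^{-\beta}$ for some $c>0$ and $\beta>1/2$.}
\end{itemize}

We enumerate the functions $b_jc_l\psi_le_j$ as $\phi_1,\phi_2,\dots$, and the corresponding densities as $\varrho_1,\varrho_2,\dots$. The~$\phi_n$ form an orthogonal basis of every~$\sE^s$, and $\sum_n\|\phi_n\|_{\sE^s}^2<\infty$. The numbers~$\xi_n$ in the expansion $\eta=\sum_n\xi_n\phi_n$ are called the \emph{coordinates} of~$\eta$. Let $\sE_N$ be the span of $\phi_1,\dots,\phi_N$, and let $\mathsf P_N$ be the orthogonal projection onto it.

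The law~$\ell$ of~$\eta_k$ has support $\cK=\{\eta:\xi_n\in\supp\varrho_n\text{ for all }n\}$. In every~$\sE^s$, the set~$\cK$ is compact and $\mathsf P_N\eta\to\eta$ uniformly on~$\cK$.

Let $S=(S^u,S^y)$ be the map that takes an initial state $\U=(u_0,p)$ and a force on~$J$ to the value $(u(1),y(1))$ of the solution of \eqref{NS}, \eqref{ode}. The states at integer times form a Markov chain
\begin{equation}\label{chain}
\U_k=(u_k,y_k)=S(\U_{k-1},\eta_k),
\end{equation}
whose transition function is denoted by~$P$. Set $\cA_0=\{0\}$ and $\cA_k=S^u(\cA_{k-1},\cK)$, and let $\cA$ be the closure of $\bigcup_k\cA_k$ in~$V^s$, where $s\ge3$. As in~\cite{JNPS21}, the chain is considered on
\[
X=\cA\times\T^2 .
\]

\begin{lemma}\label{l-space}
The set~$\cA$ and its topology do not depend on~$s$, and $S(X,\cK)\subset X$. Moreover, $\cA$ is a closed subset of a convex set~$\cB$ that is compact in every~$V^s$.
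\end{lemma}

\begin{proof}
By~\eqref{energy}, the union of the~$\cA_k$ is bounded in~$H$. By Proposition~\ref{p-det}(i), it then lies in a set of the form $\cB=\{u:\|u\|_s\le R_s\text{ for all }s\}$. This set is convex and compact in every~$V^s$, so the topologies of~$H$ and of all the~$V^s$ agree on it. Invariance follows from the continuity of~$S$.
\end{proof}

\subsubsection*{Large deviations}
The uniform LDP and the Donsker--Varadhan entropy are defined in Section~\ref{ss-abstract}.

\begin{theorem}\label{t-ldp}
Under Hypothesis~{\rm(N)}, the measures $t^{-1}\sum_{k=0}^{t-1}\delta_{(\U_n,\,n\ge k)}$ on~$X^{\Z_+}$ satisfy the LDP uniformly in $\U_0\in X$. The rate function is the Donsker--Varadhan entropy~\eqref{DV}. It is good, convex, and affine on the set of shift-invariant measures.
\end{theorem}

\subsubsection*{Laws of the particle}

\begin{theorem}\label{t-particle}
Under Hypothesis~{\rm(N)}, the chain~\eqref{chain} has a unique stationary measure on~$X$, which is of the form $\fM=\mu\otimes\Leb$. There is $\gamma>0$ such that the following holds for all integers $t,k\ge1$.

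\smallskip
{\sc Regularity.} For $\U_0=\U\in X$ and $n\ge0$, the vector $(y_{n+1},\dots,y_{n+t})$ has a density $\rho^\U_{n,t}\in C^\infty(\T^{2t})$. The map $\U\mapsto\rho^\U_{1,t}$ is Lipschitz from $(X,d_3)$ to $C^k(\T^{2t})$. If $\U_0$ has law~$\fM$, then $(y_1,\dots,y_t)$ has a density $\rho_t\in C^\infty(\T^{2t})$.

\smallskip
{\sc Convergence.} For $n\ge1$, we have
\begin{equation}\label{conv}
\sup_{\U\in X}\|\rho^\U_{n,t}-\rho_t\|_{C^k(\T^{2t})}\le C_{tk}e^{-\gamma n}.
\end{equation}
\end{theorem}

\subsubsection*{Entropy production}
Let $b_*$ be the smallest of the four numbers $|b_j|$ with $|j|=1$.

\begin{theorem}\label{t-entropy}
There is $b^\circ>0$, depending only on $\nu,\delta,c,\beta$, and the constants in~\eqref{poincare}, such that if {\rm(N)} holds and $b_*\ge b^\circ$, then for some $C>1$
\begin{equation}\label{twosided}
C^{-t}\le\rho_t\le C^t\quad\text{on $\T^{2t}$ for all $t\ge1$}.
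\end{equation}
Hence $|\sigma_t|\le2t\log C$. In particular, this applies to the force~$a\eta$ whenever $\eta$ satisfies~{\rm(N)} and $a\ge b^\circ/b_*$.
\end{theorem}

\subsection{Schemes of the proofs}

Two facts about the fluid are used. The first is that, for the linearised system, finitely many coordinates of the noise can nearly cancel any perturbation of the initial state (Lemma~\ref{l-stab}). The second is that two successive shear flows move the particle by a prescribed vector and leave the fluid at rest (Lemma~\ref{l-shear}).

For Theorem~\ref{t-ldp}, the first fact and an integration by parts give a Doeblin--Fortet inequality with an arbitrarily small contraction factor. The second fact gives irreducibility. Section~\ref{s-abstract} shows that these two properties imply both mixing and the LDP.

For Theorem~\ref{t-particle}, repeated integration by parts shows that the Fourier coefficients of the law of $(y_1,\dots,y_t)$ decay rapidly. Mixing then gives~\eqref{conv}.

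For Theorem~\ref{t-entropy}, we combine the two facts. Starting from a small velocity, one can send the particle anywhere in unit time and end with a velocity that is again small. This step can therefore be repeated, which gives the lower bound in~\eqref{twosided}.

\section{Large deviations via a Harnack inequality}\label{s-abstract}

\subsection{Formulation of the result}\label{ss-abstract}

In this section, $X$ is any compact metric space and $P$ is a transition function on it. We write $P_n$ for the $n$-step transition function and for the corresponding operator on functions. We make two assumptions.

\begin{itemize}
\item[\bf(DF)] {\sl For every $q\in(0,1)$ there is $C_q>0$ such that
\[
\Lip(Pf)\le q\Lip f+C_q\|f\|_\infty\quad\text{for all Lipschitz }f:X\to\R .
\]}
\item[\bf(I)] {\sl For every non-empty open set $U\subset X$ there is $n\ge1$ such that $P_n(x,U)>0$ for all $x\in X$.}
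\end{itemize}
Since Lipschitz functions are dense in $C(X)$, (DF) implies that $P$ is Feller.

Let $\bX=X^{\Z_+}$, with points $\bx=(x_k)$ and shift~$\tau$. Let $\IP_x$ be the law of the chain started at~$x$. A function on~$\bX$ is \emph{local} if it depends on finitely many coordinates. We set
\[
\bnu_t=\frac1t\sum_{k=0}^{t-1}\delta_{\tau^k\bx},\qquad \Sigma_tV=\sum_{k=0}^{t-1}V\circ\tau^k=t\langle V,\bnu_t\rangle .
\]
A shift-invariant $\lambda\in\cP(\bX)$ is identified with its invariant extension to~$X^\Z$. We denote by~$\lambda_-$ the law of the past $\bx_-=(x_k)_{k\le0}$, and by $P^\lambda(\bx_-,\cdot)$ the conditional law of~$x_1$ given the past. The \emph{Donsker--Varadhan entropy} is
\begin{equation}\label{DV}
I(\lambda)=\int\Ent\bigl(P^\lambda(\bx_-,\cdot)\,|\,P(x_0,\cdot)\bigr)\,\lambda_-(\dd\bx_-)
\end{equation}
for shift-invariant~$\lambda$, and $I(\lambda)=+\infty$ otherwise.

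\begin{theorem}\label{t-abstract}
Suppose that {\rm(DF)} and {\rm(I)} hold.

\smallskip
{\sc Mixing.} There is a unique stationary measure~$\fM$. It has full support, and there are $C,\gamma>0$ such that
\begin{equation}\label{mixing}
\|P_nf-\langle f,\fM\rangle\|_\infty\le Ce^{-\gamma n}\Lip f\quad\text{for all Lipschitz $f$ and $n\ge0$}.
\end{equation}

{\sc Uniform LDP.} For closed $\Gamma\subset\cP(\bX)$ and open $O\subset\cP(\bX)$,
\begin{align}
\limsup_{t\to\infty}\frac1t\log\sup_{x\in X}\IP_x\{\bnu_t\in\Gamma\}&\le-\inf_\Gamma I,\label{upper}\\
\liminf_{t\to\infty}\frac1t\log\inf_{x\in X}\IP_x\{\bnu_t\in O\}&\ge-\inf_OI.\label{lower}
\end{align}

{\sc Rate function.} The function~$I$ is convex, has compact level sets, and is affine on the set of shift-invariant measures.
\end{theorem}

\subsection{Exponential mixing}

Hypothesis~(I) is used through the following lemma.

\begin{lemma}\label{l-spread}
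For every $K>0$ there are $n\ge1$ and $\alpha\in(0,1)$ such that $P_nf\ge\alpha\max f$ on~$X$ whenever $f\ge0$ and $\Lip f\le K\max f$.
\end{lemma}

\begin{proof}
For open~$U$, the function $P_n(\cdot,U)$ is lower semicontinuous, and its minimum is non-decreasing in~$n$. Cover~$X$ by finitely many open balls of radius $1/(4K)$. By~(I), there are $n$ and~$\alpha$ such that $P_n(\cdot,U)\ge2\alpha$ for each of these balls. On a ball containing a maximum point of~$f$, we have $f\ge\frac12\max f$.
\end{proof}

Set $K=8C_{1/2}$ and $|f|_*=\max(\osc f,K^{-1}\Lip f)$. Take $n$ and~$\alpha$ from Lemma~\ref{l-spread} for the constant~$2K$, and let $|f|_*\le1$. After adding a constant to~$f$ and possibly replacing $f$ by $1-f$, we may assume that $0\le f\le1$ and $\max f\ge1/2$. Then $\alpha/2\le P_nf\le1$ by the lemma, and (DF) gives
\[
\Lip(P_nf)\le2^{-n}K+2C_{1/2}\le3K/4 .
\]
Thus $P_n$ is a strict contraction for the seminorm~$|\cdot|_*$. Since $P$ does not increase oscillations, $\osc P_kf\le Ce^{-\gamma k}\Lip f$ for all~$k$.

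A Feller chain on a compact space has a stationary measure~$\fM$, and $\langle f,\fM\rangle$ lies between the extreme values of~$P_kf$. This proves~\eqref{mixing} and uniqueness. By~(I), the measure~$\fM$ charges every non-empty open set.

\subsection{Two bounds for exponential moments}

Let $\Psi$ be a continuous function of $x_0,\dots,x_m$. We define the conditional expectations of~$e^\Psi$ by $Z_k=e^\Psi$ for $k\ge m$ and
\begin{equation}\label{Zk}
Z_k(x_0,\dots,x_k)=\int_XZ_{k+1}(x_0,\dots,x_k,y)\,P(x_k,\dd y).
\end{equation}
They are continuous and positive, \eqref{Zk} holds for all $k\ge0$, and $Z_0(x)=\E_xe^\Psi$.

\begin{proposition}[Harnack inequality]\label{p-harnack}
For every $A>0$ there is $C(A)$ with the following property. If a local function~$\Psi$ is $A$-Lipschitz in each coordinate and $|\Psi\circ\tau-\Psi|\le A$, then
\[
\max_{x\in X}\E_xe^\Psi\le C(A)\min_{x\in X}\E_xe^\Psi .
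\]
\end{proposition}

The constant does not depend on the number of coordinates involved in~$\Psi$.

\begin{proof}
Let $M=\max Z_0$. Since $|\Psi\circ\tau^k-\Psi|\le kA$, the Markov property gives
\begin{equation}\label{shift}
Z_k\le e^{kA}M,\qquad Z_0\ge e^{-kA}P_kZ_0 .
\end{equation}
Let $L_k$ be the Lipschitz constant of~$Z_k$ in its last variable, maximised over the other variables. Then $L_k=0$ for $k>m$.

The variable~$x_k$ occurs twice on the right-hand side of~\eqref{Zk}. In the integrand, $\log Z_{k+1}$ is $A$-Lipschitz in~$x_k$, so $Z_{k+1}$ is $Ae^{(k+1)A}M$-Lipschitz in~$x_k$. The dependence through the kernel is controlled by~(DF). Hence
\[
L_k\le qL_{k+1}+(A+C_q)e^{(k+1)A}M .
\]
Taking $q=e^{-A}/2$ and iterating, we get $L_0\le KM$ with $K=2e^A(A+C_q)$. Lemma~\ref{l-spread} now gives $P_nZ_0\ge\alpha M$, where $n$ and~$\alpha$ depend only on~$A$. By~\eqref{shift}, we have $Z_0\ge e^{-nA}\alpha M$.
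\end{proof}

\begin{lemma}\label{l-entropy}
If $\lambda$ is shift-invariant and $\Psi$ is a continuous function of $x_0,\dots,x_m$ with $m\ge1$, then
\[
\langle\Psi,\lambda\rangle\le mI(\lambda)+\log\max_{x\in X}\E_xe^\Psi .
\]
\end{lemma}

\begin{proof}
Condition~$\lambda$ on $(x_i)_{i\le k}$ and apply the variational formula~\eqref{var} to the function $y\mapsto\log Z_{k+1}(x_0,\dots,x_k,y)$, with the reference measure $P(x_k,\cdot)$. Integrating and using~\eqref{Zk} and shift invariance, we obtain
\[
\langle\log Z_{k+1},\lambda\rangle\le\langle\log Z_k,\lambda\rangle+I(\lambda).
\]
It remains to sum over $k=0,\dots,m-1$.
\end{proof}

\subsection{The rate function and the upper bound}

Let $\cV$ be the set of continuous local functions~$V$ such that $\sup_{t,x}\E_xe^{\Sigma_tV}<\infty$.

\begin{lemma}\label{l-dual}
For every $\lambda\in\cP(\bX)$, we have $I(\lambda)=\sup_{V\in\cV}\langle V,\lambda\rangle$.
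\end{lemma}

\begin{proof}
The set~$\cV$ contains $f\circ\tau-f$ for every continuous local~$f$. Hence the supremum is infinite if $\lambda$ is not shift-invariant.

Let $\lambda$ be shift-invariant. Applying Lemma~\ref{l-entropy} to $\Psi=\Sigma_tV$ and letting $t\to\infty$, we get $\langle V,\lambda\rangle\le I(\lambda)$ for $V\in\cV$. Conversely, given a continuous function~$g$ of $x_{-r},\dots,x_1$, set
\[
\tilde g(\bx_-)=\log\int_Xe^{g(\bx_-,y)}P(x_0,\dd y),\qquad V=(g-\tilde g)\circ\tau^r .
\]
Integrating out the coordinates from the last to the first shows that $\E_xe^{\Sigma_tV}=1$, so $V\in\cV$. By Jensen's inequality,
\[
\langle V,\lambda\rangle\ge\langle g,\lambda_-\otimes P^\lambda\rangle-\log\langle e^g,\lambda_-\otimes P\rangle .
\]
Such functions~$g$ are dense among the continuous functions of $(\bx_-,x_1)$. By~\eqref{var} and~\eqref{chainrule}, the supremum of the right-hand side is therefore~$I(\lambda)$.
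\end{proof}

It follows that $I$ is convex and lower semicontinuous, so its level sets are compact. Now let $\Gamma$ be closed and $a<\inf_\Gamma I$. The open sets $\{\lambda:\langle V,\lambda\rangle>a\}$ with $V\in\cV$ cover the compact set~$\Gamma$, so finitely many of them do. By Chebyshev's inequality, $\bnu_t$ lies in each of them with probability at most $Ce^{-at}$, uniformly in~$x$. This proves~\eqref{upper}.

To see that $I$ is affine, let $\lambda=a\lambda_1+(1-a)\lambda_2$, where $0<a<1$ and the~$\lambda_i$ are shift-invariant. The density $\dd\lambda_i/\dd\lambda$ on~$X^\Z$ is shift-invariant almost everywhere. Approximating it in $L^1(\lambda)$ by local functions and shifting these into the past, we see that it is a function of~$\bx_-$. Hence $P^\lambda$ is also a version of~$P^{\lambda_i}$, and~\eqref{DV} gives $I(\lambda)=aI(\lambda_1)+(1-a)I(\lambda_2)$.

\subsection{The lower bound}

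Let $\lambda\in O$ and $I:=I(\lambda)<\infty$. Lipschitz local functions are dense in $C(\bX)$. Hence there is a Lipschitz function $V(x_0,\dots,x_r)$ with values in some~$\R^d$ such that $\langle V,\lambda\rangle=0$ and, after multiplying $V$ by a large constant,
\[
\{\lambda'\in\cP(\bX):|\langle V,\lambda'\rangle|<I+1\}\subset O .
\]
Then $\IP_x\{\bnu_t\in O\}\ge\E_xe^{-|\Sigma_tV|}-e^{-(I+1)t}$. So \eqref{lower} will follow from
\begin{equation}\label{goal}
\liminf_{t\to\infty}\frac1t\log\inf_{x\in X}\E_xe^{-|\Sigma_tV|}\ge-I .
\end{equation}

{\it Step 1: One block.} Fix an integer $m>r$ and set
\[
B=\Sigma_{m-r}V,\qquad h(z)=(m^4+|z|^2)^{1/2},\quad z\in\R^d .
\]
The vector~$B$ depends only on $x_0,\dots,x_{m-1}$, has mean zero under~$\lambda$, and satisfies $|B|\le m\|V\|_\infty$. By Jensen's inequality,
\[
\langle h(z+B),\lambda\rangle\le\bigl(m^4+|z|^2+m^2\|V\|_\infty^2\bigr)^{1/2}\le h(z)+\tfrac12\|V\|_\infty^2 .
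\]
Since $h$ is $1$-Lipschitz, the function $\Psi=-h(z+B)$ satisfies the hypotheses of Proposition~\ref{p-harnack} with $A=(r+1)\Lip V+2\|V\|_\infty$. Combining that proposition with Lemma~\ref{l-entropy}, we obtain
\begin{equation}\label{block}
\E_xe^{-h(z+B)}\ge e^{-h(z)-mI-C}\qquad\text{for all $x\in X$ and $z\in\R^d$},
\end{equation}
where $C$ does not depend on $m$, $x$, or~$z$.

\smallskip
{\it Step 2: Iteration.} Let $B_n=\sum_{i=0}^{n-1}B\circ\tau^{im}$. By~\eqref{block} and the Markov property at the times~$im$,
\[
\E_xe^{-h(B_n)}\ge e^{-m^2-n(mI+C)} .
\]
For $n=\lfloor t/m\rfloor$, we have $|\Sigma_tV|\le h(B_n)+(nr+m)\|V\|_\infty$. Hence the left-hand side of~\eqref{goal} is at least $-I-(C+r\|V\|_\infty)/m$. Letting $m\to\infty$ proves~\eqref{goal} and completes the proof of Theorem~\ref{t-abstract}.

\section{Application to the fluid and the particle}\label{s-NS}

From now on, (N) is assumed and $X=\cA\times\T^2$ carries the metric~$d_4$. We write $\sH=\sH^4$ and $\sE=\sE^4$, and denote by $\cH=V^4\times\R^2$ the tangent space of~$\sH$. By Proposition~\ref{p-det}, the map $S:\sH\times\sE\to\sH$ is of class~$C^2$. The set
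\[
\sZ=(\cB\times\T^2)\times\cK
\]
is compact in $\sH\times\sE$.

\subsection{Two control lemmas}

\begin{lemma}\label{l-stab}
For every $q\in(0,1)$ there are $N\ge1$ and a $C^1$ map $\Phi$ from $\sH\times\sE$ to the space of bounded linear operators $\cH\to\sE_N$ such that, at every point of~$\sZ$,
\begin{equation}\label{stab}
\|D_\U S+(D_\eta S)\Phi\|\le q,\qquad (D_\eta S^y)\,\sE_N=\R^2 .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: The operator $A=D_\eta S(\U,\eta):\sE\to\cH$ has dense range.} Let $(u,y)$ be the trajectory corresponding to $(\U,\eta)$. Take $v=\alpha(t)e_j$, where $\alpha\in C^\infty(J)$ and $\alpha(0)=0$. Then $v$ solves the linearised Navier--Stokes system with the force
\[
\zeta=\p_tv-\nu\Delta v+\Pi\bigl(\langle u,\nabla\rangle v+\langle v,\nabla\rangle u\bigr),
\]
where $\Pi$ is the Leray projection. This force belongs to~$\sE$ because $u\in L^2(J,V^5)$. The variation of the particle solves $\dot z=(D_xu)(t,y)z+v(t,y)$ with $z(0)=0$. Hence
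\[
A\zeta=\Bigl(\alpha(1)e_j,\ \int_0^1\alpha(t)\,Q(t)e_j(y(t))\,\dd t\Bigr),
\]
where $Q(t)$ is a continuous matrix function and $Q(1)$ is the identity.

Suppose that $(v_*,z_*)\in\cH$ is orthogonal to the range of~$A$. The functions~$\alpha$ with $\alpha(1)=0$ show that $\langle z_*,Q(t)e_j(y(t))\rangle=0$ for all $t$ and~$j$. The vectors $e_j(y(1))$ span~$\R^2$, so $z_*=0$. Taking $\alpha(1)=1$ now gives $v_*=0$.

\smallskip
{\it Step 2: Least squares.} Let $A_N$ be the restriction of~$A$ to~$\sE_N$. For $w\in\cH$, the minimum
\[
m_N(\U,\eta,w)=\min_{\zeta\in\sE_N}\bigl(\|w+A\zeta\|_\cH^2+N^{-1}\|\zeta\|_\sE^2\bigr)
\]
is attained at $\zeta=R_Nw$, where $R_N=-(A_N^*A_N+N^{-1})^{-1}A_N^*$ is a $C^1$ function of $(\U,\eta)$. The functions~$m_N$ are continuous and, by Step~1, decrease to zero as $N\to\infty$.

By Proposition~\ref{p-det}(i), there is a closed ball $W\subset V^5\times\R^2$, centred at zero and of radius at least~$1$, that contains $D_\U S(\U,\eta)h$ for all $(\U,\eta)\in\sZ$ and $\|h\|_\cH\le1$. This ball is compact in~$\cH$. By Dini's theorem, $m_N\le q^2$ on $\sZ\times W$ for some~$N$.

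The first relation in~\eqref{stab} thus holds for $\Phi=R_ND_\U S$. Taking $w\in\{0\}\times\R^2$, we see that every unit vector of~$\R^2$ is within distance $q<1$ of the subspace $(D_\eta S^y)\sE_N$. This proves the second relation.
\end{proof}

\begin{lemma}\label{l-shear}
There is a smooth map $(p,w)\mapsto g^{p,w}$ from $\T^2\times\R^2$ to~$\sE$ such that
\[
S\bigl((0,p),g^{p,w}\bigr)=(0,p+w),
\]
and all coordinates of~$g^{p,w}$ are bounded by $C_0|w|/b_*$. The constant~$C_0$ depends only on $\nu,c,\beta$, and the constants in~\eqref{poincare}.
\end{lemma}

\begin{proof}
Fix $\chi\in C_0^\infty(0,\frac12)$ with integral~$1$, and set
\[
u(t,x)=\bigl(w_1\chi(t)\cos(x_2-p_2),\ w_2\chi(t-\tfrac12)\cos(x_1-p_1-w_1)\bigr).
\]
At each time~$u$ is a shear flow, so $\langle u,\nabla\rangle u=0$. Since $-\Delta u=u$, it solves~\eqref{NS} with the force $g^{p,w}=\p_tu+\nu u$. It vanishes at $t=0$ and $t=1$, and it carries the particle from~$p$ to $(p_1+w_1,p_2)$ and then to $p+w$.

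The force involves only the modes~$e_j$ with $|j|=1$. Their coefficients belong to $C_0^\infty(0,1)$ and have $H^r$ norms at most $C(r,\nu)|w|$. The bound on the coordinates follows from~\eqref{poincare} with $\theta r\ge\beta$ and the inequality $|b_jc_l|\ge b_*c\,l^{-\beta}$.
\end{proof}

We set $\varkappa=\delta b_*/(2C_0)$. For $|w|\le\varkappa$, the coordinates of~$g^{p,w}$ are bounded by~$\delta/2$, and so $g^{p,w}\in\cK$.

\subsection{Large deviations and mixing}\label{ss-ldp}

We verify the hypotheses of Theorem~\ref{t-abstract}. This will prove Theorem~\ref{t-ldp}, together with the existence and uniqueness of~$\fM$ and the estimate~\eqref{mixing}.

\subsubsection*{The Doeblin--Fortet inequality}
A Lipschitz function on~$X$ extends to~$\sH$ with the same Lipschitz constant and supremum norm (McShane's extension, followed by a truncation). Composing the extension with projections onto finitely many Fourier modes and mollifying, we approximate it pointwise by $C^1$ functions with the same bounds. It therefore suffices to consider $f\in C^1(\sH)$.

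Take $N$ and~$\Phi$ from Lemma~\ref{l-stab}. For $\U\in\cB\times\T^2$ and a unit vector $h\in\cH$, write $\Phi(\U,\eta)h=\sum_{n\le N}\zeta_n(\eta)\phi_n$. The chain rule gives
\[
D_\U(f\circ S)h=Df(S)\bigl(D_\U S+(D_\eta S)\Phi\bigr)h-\sum_{n\le N}\zeta_n\,\p_{\xi_n}(f\circ S).
\]
For $\eta\in\cK$, the first term on the right is bounded by $q\Lip f$. For the others, an integration by parts in~$\xi_n$ gives
\[
\bigl|\E\,\zeta_n\p_{\xi_n}(f\circ S)\bigr|\le\|f\|_\infty\Bigl(\sup_\cK|\p_{\xi_n}\zeta_n|+\|\varrho_n'\|_{L^1}\sup_\cK|\zeta_n|\Bigr).
\]
The last factor is bounded uniformly in $\U$ and~$h$, because $\Phi$ is~$C^1$ and $\sZ$ is compact. Thus $|D(Pf)(\U)h|\le q\Lip f+C_q\|f\|_\infty$. Since $\cB$ is convex, we can integrate along a shortest geodesic between two points of~$X$, which gives~(DF).

\subsubsection*{Irreducibility}
Let $U\subset X$ be open and non-empty. Since $S$ is continuous and $\cK=\supp\ell$, it suffices to find~$n$ such that every point of~$X$ can be steered into~$U$ in $n$ steps by forces from~$\cK$.

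The set~$U$ contains a point $(\hat u,\hat p)$ with $\hat u\in\cA_k$ for some~$k$. The flow of~\eqref{ode} is bijective, so this point is reached in $k$ steps from some point $(0,p')$. By Lemma~\ref{l-shear}, every point $(0,p)$ can be steered to $(0,p')$ in $n_0=\lceil5/\varkappa\rceil$ steps; note that $\T^2$ has diameter $\sqrt2\pi<5$.

The points of~$X$ that can be steered into~$U$ in $n_0+k$ steps thus form an open set containing $\{0\}\times\T^2$. By compactness, this set contains $\{(u,p)\in X:\|u\|<\e\}$ for some $\e>0$. By~\eqref{energy}, the zero force brings all of~$X$ into the latter set in a fixed number of steps. This proves~(I).

\subsection{Regularity and convergence of the densities}

We now prove Theorem~\ref{t-particle}.

\smallskip
{\it Step 1: The form of~$\fM$.} The velocity does not depend on the particle, so the marginal~$\mu$ of~$\fM$ on~$\cA$ is stationary for~$\{u_k\}$. The maps~$\varphi_t$ preserve area. Hence, if $y(0)$ is uniform and independent of the field~$u$, then the same is true of~$y(t)$. It follows that $\mu\otimes\Leb$ is stationary, and so it equals~$\fM$.

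\smallskip
{\it Step 2: Fourier coefficients.} Fix $t,r\ge1$ and let $s=r+4$. The map
\[
F:\sH^s\times(\sE^s)^t\to\T^{2t},\qquad(\U,\eta_1,\dots,\eta_t)\mapsto(y_1,\dots,y_t),
\]
is of class~$C^{r+2}$. Take~$N$ from Lemma~\ref{l-stab} with $q=1/2$. Let $\xi\in\R^{Nt}$ consist of the first~$N$ coordinates of $\eta_1,\dots,\eta_t$. It is independent of the remaining coordinates~$\omega$ and has a density $\varrho\in C_0^\infty(\R^{Nt})$.

The matrix $A=D_\xi F$ is block triangular. On the compact set $X\times\cK^t$, its diagonal blocks are surjective by~\eqref{stab}, and hence so is~$A$. The columns $R_1,\dots,R_{2t}$ of $A^*(AA^*)^{-1}$ are therefore $C^{r+1}$ in a neighbourhood of that set, and
\[
\langle R_j,\nabla_\xi\rangle e^{-i\langle m,F\rangle}=-im_je^{-i\langle m,F\rangle},\qquad m\in\Z^{2t}.
\]
Set $a_m(\U)=\E\,e^{-i\langle m,F\rangle}$ and $L_jg=\diver_\xi(gR_j)$. Integrating by parts $r$ times, we get
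\[
(im_j)^ra_m(\U)=\E_\omega\int_{\supp\varrho}e^{-i\langle m,F\rangle}L_j^r\varrho\,\dd\xi .
\]
The functions $F$ and $L_j^r\varrho$ are $C^1$ near $X\times\cK^t$, so they are bounded and Lipschitz on this compact set. Choosing $j$ with the largest~$|m_j|$, we obtain for $m\ne0$
\[
|a_m(\U)|\le C|m|^{-r},\qquad|a_m(\U)-a_m(\U')|\le C|m|^{1-r}d_s(\U,\U').
\]
Given~$k$, take $r=k+2t+2$ and sum the Fourier series. This shows that $\rho^\U_{0,t}$ exists and that $\U\mapsto\rho^\U_{0,t}$ is Lipschitz from $(X,d_s)$ to $C^k(\T^{2t})$. Since $k$ is arbitrary, $\rho^\U_{0,t}\in C^\infty$.

\smallskip
{\it Step 3: Conclusion.} By the Markov property, the smooth functions
\[
\rho^\U_{n,t}=\int_X\rho^{\U'}_{0,t}\,P_n(\U,\dd\U'),\qquad\rho_t=\int_X\rho^\U_{0,t}\,\fM(\dd\U)
\]
are the required densities. By Proposition~\ref{p-det}, the map~$S$ is $C^1$ from $\sH^3\times\sE^s$ to~$\sH^s$, so it is Lipschitz on the compact subset $X\times\cK$. Hence $\U\mapsto\rho^\U_{1,t}=\E\,\rho^{S(\U,\eta_1)}_{0,t}$ is Lipschitz from $(X,d_3)$ to~$C^k$.

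Finally, $d_3\le d_4$, so we can apply~\eqref{mixing} with $n-1$ steps to the functions $\U\mapsto\p^\alpha\rho^\U_{1,t}(y)$, where $|\alpha|\le k$ and $y\in\T^{2t}$. This gives~\eqref{conv}, with $\gamma$ independent of $t$ and~$k$.

\subsection{Two-sided bounds for the densities}

We prove Theorem~\ref{t-entropy} with $b^\circ=12C_0/\delta$, so that $\varkappa\ge6$. The main point is the following minorisation.

\begin{proposition}\label{p-minor}
If $\varkappa\ge6$, then there are $r,c_0>0$ such that the set $G=\{u\in\cA:\|u\|_4\le r\}$ satisfies
\[
P(\U,G\times\Gamma)\ge c_0|\Gamma|\quad\text{for all $\U\in G\times\T^2$ and all Borel $\Gamma\subset\T^2$}.
\]
\end{proposition}

\begin{proof}
{\it Step 1: A family of controls.} Let $D=\{w\in\R^2:|w|\le6\}$, and take $N$ and~$\Phi$ from Lemma~\ref{l-stab} with $q=1/4$. For $\U=(u,p)\in X$ and $w\in D$, the point $((0,p),g^{p,w})$ belongs to~$\sZ$. Set
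\[
\zeta_w=\Phi\bigl((0,p),g^{p,w}\bigr)(u,0)\in\sE_N .
\]
The first two derivatives of~$S$ are bounded in a uniform neighbourhood of~$\sZ$. By Taylor's formula and~\eqref{stab}, there are $C\ge1$ and $r_0\in(0,1]$ such that
\begin{equation}\label{taylor}
d_4\bigl(S(\U,g^{p,w}+\zeta_w+\omega),(0,p+w)\bigr)\le\tfrac14\|u\|_4+C\bigl(\|u\|_4^2+\|\omega\|_\sE\bigr)
\end{equation}
whenever $\|u\|_4\le r_0$ and $\|\omega\|_\sE\le r_0$.

Fix $r\le\min(r_0,1/(4C))$ so small that the coordinates of~$\zeta_w$ are bounded by~$\delta/4$ when $\|u\|_4\le r$. Then choose $M\ge N$ and $\e\in(0,\delta/8]$ such that
\[
\|g-\mathsf P_Mg\|_\sE+\|\omega\|_\sE\le r/(2C)\quad\text{for $g\in\cK$ and $\omega\in\Omega$},
\]
where $\Omega$ is the set of points of~$\cK$ whose first~$M$ coordinates lie in $[-\e,\e]$. Note that $\ell(\Omega)>0$.

From now on, let $\U\in G\times\T^2$, and set $\eta_w=\mathsf P_Mg^{p,w}+\zeta_w\in\sE_M$. For $w\in D$ and $\omega\in\Omega$, the first~$M$ coordinates of $\eta_w+\omega$ lie in $[-7\delta/8,7\delta/8]$, so $\eta_w+\omega\in\cK$. By~\eqref{taylor},
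\begin{equation}\label{land}
S^u(\U,\eta_w+\omega)\in G,\qquad Y_\omega(w):=S^y(\U,\eta_w+\omega)=p+w+e(w),
\end{equation}
where $e:D\to\R^2$ is continuous and $|e|\le r\le1$.

\smallskip
{\it Step 2: Covering the torus.} For $|w_0|\le5$, the map $w\mapsto w_0-e(w)$ sends~$D$ into itself. By Brouwer's theorem it has a fixed point~$w$, and then $Y_\omega(w)=p+w_0$. Hence $Y_\omega$ maps~$D$ onto~$\T^2$.

Since $Y_\omega(w)$ is a $C^1$ function of $(\U,\omega,w)$ and these variables range over a compact set, $Y_\omega$ is $L$-Lipschitz with~$L$ independent of $\U$ and~$\omega$. Such a map increases areas by a factor of at most~$L^2$. Therefore
\begin{equation}\label{area}
|Y_\omega^{-1}(\Gamma)|\ge L^{-2}|\Gamma| .
\end{equation}

{\it Step 3: Averaging.} The densities $\varrho_1,\dots,\varrho_M$ are bounded, and they are bounded away from zero on $[-7\delta/8,7\delta/8]$. Translating the first~$M$ coordinates by those of~$\eta_w$ and using~\eqref{land}, we get
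\[
P(\U,G\times\Gamma)\ge c_1\,\ell\{\omega\in\Omega:Y_\omega(w)\in\Gamma\}\quad\text{for every $w\in D$},
\]
where $c_1>0$ depends only on these densities. Integrating over $w\in D$ and using Fubini's theorem and~\eqref{area}, we obtain
\[
|D|\,P(\U,G\times\Gamma)\ge c_1\ell(\Omega)L^{-2}|\Gamma| .\qedhere
\]
\end{proof}

By Theorem~\ref{t-particle} and its proof, $C_1=\sup_\U\|\rho^\U_{0,1}\|_\infty$ is finite, so $P(\U,\cA\times\Gamma)\le C_1|\Gamma|$ for all $\U\in X$. Iterating this bound and Proposition~\ref{p-minor}, we find for the stationary chain that
\[
\mu(G)\,c_0^t\prod_{k=1}^t|\Gamma_k|\le\IP\{y_1\in\Gamma_1,\dots,y_t\in\Gamma_t\}\le C_1^t\prod_{k=1}^t|\Gamma_k| .
\]
Since $\rho_t$ is continuous, $\mu(G)c_0^t\le\rho_t\le C_1^t$ everywhere. Moreover, $\mu(G)>0$ because $\fM$ has full support. This proves~\eqref{twosided} and Theorem~\ref{t-entropy}.

\begin{remark}
In Section~4.3 of the arXiv version of~\cite{JNPS21}, the lower bound is deduced from the stronger claim that $\rho^\U_{0,1}>0$ for \emph{every} $\U\in X$. There, controls are built for all initial velocities in~$\cA$, and the amplitude~$a$ is then taken large compared with these controls, although $\cA$ itself depends on~$a$. We neither prove nor use that claim. Our threshold is fixed before the set~$G$ is chosen, so this dependence causes no difficulty.
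\end{remark}

\subsection{Proof of the Main Theorem}

The pair $(u(0),z_0)$ has law $\fM=\mu\otimes\Leb$. Hence $(u(1),z_1)$ has the same law, and it is independent of $\eta_2,\eta_3,\dots$. This gives the equality of the laws of $\{z_t\}$ and $\{z_{t+1}\}$. Each~$z_t$ is uniform because $\varphi_t$ preserves area.

The vector $(\varphi_n(p),\dots,\varphi_{n+s}(p))$ has density $\int\rho^{(u,p)}_{n-1,s+1}\,\mu(\dd u)$, and $(z_0,\dots,z_s)$ has density~$\rho_{s+1}$. The convergence therefore follows from~\eqref{conv}.

The bounds \eqref{upper} and~\eqref{lower} are uniform in the initial state, so they remain valid for the initial law $\mu\otimes\delta_p$. The projection $X^{\Z_+}\to(\T^2)^{\Z_+}$ induces a continuous map of probability measures. The contraction principle \cite[Theorem~4.2.1]{DZ98} thus gives the LDP for the particle. Its good rate function at a measure is the minimum of~$I$ over the preimages of that measure.

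The last assertion is contained in Theorems~\ref{t-particle} and~\ref{t-entropy}.\qed

\section{Appendix}

\subsection{The deterministic equations}

The next proposition collects the classical well-posedness and smoothing properties of the 2D Navier--Stokes system; see \cite[Chapters~I and~VII]{BV92} and \cite[Section~2.1]{KS12}. The statements about the particle follow from the embedding $V^s\subset C^{s-2}(\T^2)$ and the differentiable dependence of solutions of ODEs on the data.

\begin{proposition}\label{p-det}
For $u_0\in H$ and $\eta\in L^2(J,H)$, system~\eqref{NS} has a unique solution $u\in C(J,H)\cap L^2(J,V^1)$ with $u(0)=u_0$, and
\begin{equation}\label{energy}
\|u(1)\|\le e^{-\nu}\|u_0\|+\|\eta\|_{L^2(J,H)} .
\end{equation}
Moreover, the following holds for every integer $s\ge3$.
\begin{itemize}
\item[\rm(i)] The map $(u_0,\eta)\mapsto u(1)$ sends bounded subsets of $H\times\sE^s$ to bounded subsets of~$V^{s+1}$, and it is $C^\infty$ from $V^3\times\sE^s$ to~$V^{s+1}$.
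\item[\rm(ii)] The map $(u_0,\eta)\mapsto u$ is $C^\infty$ from $V^s\times\sE^s$ to $C(J,V^s)\cap L^2(J,V^{s+1})$. The flow of~\eqref{ode} consists of area-preserving diffeomorphisms. The map $S:\sH^s\times\sE^s\to\sH^s$ is $C^{s-2}$, and its derivative is given by the linearised equations.
\end{itemize}
\end{proposition}

\subsection{Relative entropy}

For probability measures $\mu,\mu'$ on a compact metric space~$Y$,
\begin{equation}\label{var}
\Ent(\mu\,|\,\mu')=\sup_{g\in C(Y)}\bigl(\langle g,\mu\rangle-\log\langle e^g,\mu'\rangle\bigr).
\end{equation}
If $Q$ and~$Q'$ are probability kernels from~$Y$ to another compact metric space, and $\mu\otimes Q$ denotes the measure $\mu(\dd y)Q(y,\dd z)$, then
\begin{equation}\label{chainrule}
\Ent(\mu\otimes Q\,|\,\mu\otimes Q')=\int_Y\Ent\bigl(Q(y,\cdot)\,|\,Q'(y,\cdot)\bigr)\,\mu(\dd y).
\end{equation}
See Lemma~1.4.3 and Theorem~C.3.1 in~\cite{DE97}.

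\end{document}
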